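\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,fullpage,url}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem*{theorem*}{Theorem}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\trdeg}{\operatorname{tr.deg}}
\newcommand{\gp}{{\rm gp}}
\newcommand{\sat}{{\rm sat}}

\begin{document}
\title{Functorial monomialization without flattening}
\author{Claude}
\date{Autonomous unpublished manuscript}

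\begin{abstract}
Proposition 1.2.1 of \cite{ATW25} monomializes the centers of relative logarithmic principalization on a proper family $X\to B$ in characteristic 0, by a blowup of $B$ that commutes with regular base change. Its proof combines functorial flattening, a stack-theoretic Kummer cover and the monomialization theory of \cite{ATW20}. We give a direct proof whose only deep input is resolution of singularities on the base. The main observation is that a center is submonomial once each of its Rees divisors dominates a component of the base or of its boundary. Properness is not needed.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setup}
As in \cite{ATW20}, schemes and stacks are noetherian, quasi-excellent and of characteristic 0, and stacks are Deligne--Mumford. Let $B$ be regular, with the logarithmic structure of a normal crossings divisor $D$. Let $X\to B$ be an integral, logarithmically smooth morphism of fs logarithmic stacks, of finite type. Every integral and proper relative logarithmic orbifold over a regular base is of this kind. Denote by $\cF$ the sheaf of relative logarithmic derivations.

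A \emph{$\QQ$-ideal} is \'etale locally a formal root $K^{1/n}$ of an ideal, where $K_1^{1/n_1}=K_2^{1/n_2}$ if $K_1^{n_2}$ and $K_2^{n_1}$ have the same integral closure. We fix a $\QQ$-ideal $J$ on $X$ with \'etale local presentations
\[
J=(t_1^{a_1},\dots,t_k^{a_k},\cI_\infty^{1/d}),\qquad \cF(\cI_\infty)\subset\cI_\infty .
\]
Here the $a_i$ are positive rational numbers, and the $t_i$ are relative parameters: the $dt_i$ are independent relative logarithmic forms at every point of $V(t)=V(t_1,\dots,t_k)$. It is enough for $\cI_\infty$ to be given on the formal completion along $V(t)$. This covers both the centers of \cite{ATW20}, where $a_i=1$, and the weighted centers of \cite{ABTW25}. We say that $J$ is \emph{submonomial} if it has such presentations, for some $d$, with $\cI_\infty$ generated by monomials. The \emph{principality locus} is the largest open subset of $B$ over which $\cI_\infty$ can locally be taken to be zero or generated by one monomial.

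A \emph{model} of $B$ is a sequence of blowups $B'\to B$ with nowhere dense centers, where $B'$ is regular and carries a normal crossings boundary $D'$ containing the preimage of $D$. We write $X'=(X\times_BB')^\sat$ and $J'=J\cO_{X'}$. A construction is \emph{functorial} if it commutes, up to empty blowups, with pullback along regular morphisms $\tilde B\to B$.

\subsection{Results}
For proper $X\to B$, the following is the main result of Abramovich, Temkin and W{\l}odarczyk \cite[Proposition 1.2.1]{ATW25}.

\begin{proposition}\label{Prop:main}
There is a functorial model $B'\to B$, depending only on $X\to B$ and $J$, such that $J'$ is submonomial. It is an isomorphism over the principality locus.
\end{proposition}

The \emph{Rees divisors} of $J$ are the components of the divisor cut out by $J$ on its normalized blowup $Y\to X$. Call a Rees divisor \emph{bad} if it dominates neither a component of $B$ nor a component of $D$. On a model $B'$ we define $Y'\to X'$ and its bad divisors in the same way, using $J'$ and $D'$. The proof rests on the following criterion.

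\begin{proposition}\label{Prop:criterion}
If $B'$ is a model and $Y'$ has no bad divisors, then $J'$ is submonomial.
\end{proposition}

We prove this in Section \ref{Sec:criterion}. In Section \ref{Sec:mono} we remove the bad divisors over a point $b\in B$. Roughly, we principalize the ideals of the schematic images of all effective divisors over $b$ with coefficients at most $N$. A large $N$ works, and taking the least one that works makes the process functorial.

\subsection{Remarks}
The proof in \cite{ATW25} has four inputs: Molcho's stack-theoretic Kummer cover \cite{Molcho}, functorial flattening \cite{McQ24,Ryd25}, the structure and descent results of \cite[Section 3]{ATW20}, and functorial resolution. We keep only the last. Even if one grants flattening, Proposition \ref{Prop:criterion} shortens the proof, see Section \ref{Sec:shortcut}. We do not revisit the uniqueness of centers, which \cite{ATW25} deduces from any monomialization.

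In \cite{ATW25} the principality locus is defined by asking that $\cI_\infty$ be principal. This has to mean principal \emph{and monomial}, as above, or the statement is false. Take $X=\Spec\CC[x,y]$ over $B=\Spec\CC[x^2,y]$, with boundaries $x=0$ and $x^2=0$. Then $\cF=0$, and $J=\cI_\infty=(y-x)$ is everywhere principal. Suppose $B'\to B$ is an isomorphism of schemes. Whatever the boundary of $B'$, every monomial on $X'$ has a power that comes from $B'$, up to a unit. So near the origin the zero set of a monomial ideal is stable under $x\mapsto -x$, and the line $y=x$ is not.

Several ideas below are borrowed. Lemma \ref{Lem:generators} is the eigenvector argument of \cite[Section 3]{ATW20}, and we include its short proof. Proposition \ref{Prop:criterion} is a valuative counterpart of the argument with torsion in codimension 1 in \cite[Section 3.4]{ATW25}. Roots of boundary coordinates are used as in \cite[Section 5]{AK00}, but only over a complete local ring. Working over the generic points of a bad locus and extending centers by closure is the method of \cite{Tem18}, and appears also in \cite{Ryd25}. Bakhtary \cite{Bak26} combines that method with a product of finitely many ideals selected by a least bound, to obtain a canonical Chow lemma; the ideals and their selection differ from ours. Our ideals were suggested by the graded pieces in the Altmann--Hausen description of torus actions \cite{AH06}.

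\section{Rees divisors and submonomial centers}\label{Sec:criterion}
Submonomiality is \'etale local, and a functorial sequence of blowups descends along an \'etale cover. So from now on $B$ is a scheme. Local rings of $X$ and $Y$ are taken on \'etale covers. We discard the components of $X$ on which $J=0$.

\subsection{Bad divisors}\label{Sec:bad}
We use the following standard facts \cite{Kat89,Kat94,Niz06}. An integral logarithmically smooth morphism is flat. The stack $X$ is logarithmically regular, hence normal and Cohen--Macaulay, and its monomials are the regular functions invertible off the boundary. Each boundary divisor of $X$ dominates a component of $B$ or of $D$: it lies over a point of codimension at most 1 by flatness, and over $B\smallsetminus D$ the boundary is horizontal.

For a model $B'$, the stack $X'$ is finite over the ordinary fiber product $X\times_BB'$. Thus $X'\to B'$ is equidimensional, hence flat by miracle flatness, and the other facts hold for it as well. The presentations of $J$ pull back to presentations of $J'$, and $Y'$ is finite over $Y\times_BB'$.

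We identify a Rees divisor with its valuation $w$. For a regular function $h$, the root $h^{1/d}$ belongs to $J$ if and only if $w(h)\ge d\,w(J)$ for all Rees divisors $w$, see \cite[Chapter 10]{HS06}.

Normalized blowups commute with a regular base change $\tilde B\to B$. If a Rees divisor has its generic point over $b$, then the generic points of its preimage map onto the set of generic points of the fiber $\tilde B_b$. These have the same codimension as $b$. Hence \emph{after a regular base change, the bad divisors are the components of the preimages of the bad divisors.}

\begin{lemma}\label{Lem:principal}
There are no bad divisors over the principality locus.
\end{lemma}
\begin{proof}
Let $\cI_\infty$ be generated by a monomial $\mu$. Then $J$ is a root of an ideal with $k+1$ generators, so the fibers of $Y\to X$ have dimension at most $k$. The image of a Rees divisor therefore has codimension at most $k+1$. It lies in $V(t,\mu)$, so it is a boundary divisor of $V(t)$. If $\cI_\infty=0$, it is likewise a component of $V(t)$. Since $V(t)\to B$ is integral and logarithmically smooth, the divisor is not bad.
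\end{proof}

\subsection{Generators}\label{Sec:generators}
Fix $b\in B$. Let $(A,\fm)$ be the completion of the strict henselization of $\cO_{B,b}$, so that $\Spec A\to B$ is regular. Let $\pi_1,\dots,\pi_l\in A$ define the branches of $D$, and let $P$ be the free monoid they generate. Let $e$ be the least positive integer that kills the torsion of $\overline M_{X,x}^\gp/P^\gp$ for all geometric points $x$ over $b$. Put
\[
\bar A=A[\pi_1^{1/e},\dots,\pi_l^{1/e}],\qquad L=\Frac\bar A .
\]
The ring $\bar A$ is regular and local.

\begin{lemma}\label{Lem:generators}
Let $x$ be a closed point of the closed fiber of $X_A=X\times_B\Spec A$, and let $Q=\overline M_{X,x}$. There is an integral \'etale neighborhood $U$ of $x$, with a chart $q\mapsto u^q$ and an \'etale morphism
\[
U\to\Spec R,\qquad R=A\otimes_{\ZZ[P]}\ZZ[Q][z_1,\dots,z_n],
\]
such that $J|_U=(z_1^{a_1},\dots,z_k^{a_k},g_1^{1/d},\dots,g_s^{1/d})$. Here each $g_j$ is a nonzero $A$-linear combination of monomials $u^q$ whose exponents are congruent modulo $P^\gp\otimes\QQ$.
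\end{lemma}
\begin{proof}
We may assume $x\in V(t)$, since otherwise we can take $k=0$ and $\cI_\infty=(1)$. By faithful flatness, $P^\gp\to Q^\gp$ is injective and $Q\cap P^\gp=P$. The units of the strict henselization at $x$ form a divisible group, so the chart $P$ extends to a chart $Q$. Extend $z_1=t_1,\dots,z_k=t_k$ to functions $z_1,\dots,z_n$ vanishing at $x$, whose differentials form a basis of the relative logarithmic forms at $x$ modulo the $d\log u^q$. The resulting morphism to $\Spec R$ is strict and induces an isomorphism on relative logarithmic forms. So it is \'etale at $x$.

Grade $R$ by the lattice
\[
\Lambda=\bigl((Q^\gp/P^\gp)/\text{torsion}\bigr)\oplus\ZZ^n .
\]
The ring $R_0$ is finite over $A$, because $eq\in P$ whenever $q\in Q$ has degree 0. Hence each $R_m$ is a finite, and so complete, $A$-module. Let $\fn\subset R$ be the maximal ideal below $x$, which is homogeneous, and let $\hat R$ be the $\fn$-adic completion. Then every $h\in\hat R$ is a convergent sum of components $h_m\in R_m$.

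Let $I=\cI_\infty\hat R$. For each linear form $\ell\colon\Lambda\to\ZZ$, the derivation acting on $R_m$ by $\ell(m)$ belongs to $\cF$. These derivations separate the degrees, so the image of $I$ in each $R/\fn^i$ is homogeneous. Ideals of $\hat R$ are closed, so $I$ contains the components of its elements and is generated by them. A component has the form $z^\beta g$, with $g$ a combination of monomials as in the statement. Applying the derivations $\partial/\partial z_i$ gives $g\in I$. Thus $I=(g_1,\dots,g_s)$. The formula for $J$ now holds over $\hat R$, and therefore near $x$.
\end{proof}

If $q-q'\in P^\gp\otimes\QQ$, then $(u^{q-q'})^e$ is a Laurent monomial in the $\pi_i$. So in any compositum of $L$ with the function field of $U$ we can write
\begin{equation}\label{Eq:term}
g_j=c_j\,\pi^{\alpha_j}u^{q_j},\qquad \alpha_j\in\tfrac1e\ZZ^l,\quad q_j\in Q,\quad c_j\in\bar A\ \text{ divisible by no }\pi_i^{1/e}.
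\end{equation}

\subsection{Proof of the criterion}
We prove Proposition \ref{Prop:criterion}, dropping the primes. Submonomiality is an open condition, and equality of $\QQ$-ideals descends along faithfully flat maps. So it suffices to treat the neighborhoods $U$ of Lemma \ref{Lem:generators}, for all $b$ and $x$. By Section \ref{Sec:bad} there are no bad divisors over $U$.

Put $\mu_j=(\pi^{\alpha_j}u^{q_j})^e$. This is a Laurent monomial on $U$, and $g_j^e=c_j^e\mu_j$. Let $w$ be a Rees divisor of $J|_U$ or a boundary divisor of $U$, extended to a valuation of the compositum. Its center on $A$ is $(0)$ or some $(\pi_i)$, so its center on $\bar A$ is $(0)$ or $(\pi_i^{1/e})$. Hence $w(c_j)=0$, that is,
\[
w(\mu_j)=e\,w(g_j).
\]
Applied to the boundary divisors, this shows that $\mu_j$ is regular, so it is a monomial. Applied to the Rees divisors, it shows that $\mu_j^{1/(ed)}$ belongs to $J$. Finally, $g_j^e/\mu_j=c_j^e$ is integral over $A$ and $U$ is normal, so $\mu_j$ divides $g_j^e$. Therefore
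\[
J|_U=(z_1^{a_1},\dots,z_k^{a_k},(\mu_1,\dots,\mu_s)^{1/(ed)}),
\]
which is submonomial.\qed

\section{Monomialization}\label{Sec:mono}
We use resolution of singularities in the following form. Section \ref{Sec:resolution} derives it from Temkin's published statement.

\subsection{The ideals to be principalized}

\begin{lemma}\label{Lem:resolution}
For an ideal $\fb\subset\cO_B$ with nowhere dense zero set, there is a functorial model on which $\fb$ is invertible. Its centers lie over $V(\fb)$, and its boundary is the preimage of $D\cup V(\fb)$.
\end{lemma}

We call this model the \emph{principalization} of $\fb$.

Let $B'$ be a model. Let $Z$ be the closure, in the original base $B$, of the union of the images of the bad divisors of $Y'$. It is nowhere dense. Fix a generic point $b$ of $Z$, and define $A,\fm,e,\bar A,L$ from $X\to B$ and $b$ as in Section \ref{Sec:generators}. A bar denotes normalized base change along $\Spec\bar A\to B$. Thus we have a morphism $\bar Y'\to\bar B'$, and $\bar B'$ has function field $L$.

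For an effective Weil divisor $F$ supported in the closed fiber of $\bar Y'$, let $\fp_F\subset\cO_{\bar B'}$ be the ideal of its schematic image. It consists of the functions whose pullback lies in $\cO_{\bar Y'}(-F)$. For $N\ge1$ put
\[
\fa_N=\fm\cdot\prod_F\fp_F ,
\]
where $F$ runs over the finitely many such divisors with all coefficients at most $N$. Let $\fb_{b,N}\subset\cO_{B'}$ be the ideal of functions whose pullback to $\bar B'$ lies in $\fa_N^e$. Its zero set is the closure of the fiber $B'_b$, and its associated points lie in that fiber.

\begin{lemma}\label{Lem:descent}
We have $\fb_{b,N}\cO_{B'_A}=\fa_N^e\cap\cO_{B'_A}$, and $\fa_N^e$ is integral over $\fb_{b,N}\cO_{\bar B'}$.
\end{lemma}
\begin{proof}
The ideal $\fa_N$ contains a power of $\fm$. By its definition it is stable under $G=\operatorname{Gal}(L/\Frac A)$. It is also stable under the lifts to $\bar A$ of the action on $A$ of the absolute Galois group of $\kappa(b)$. Galois descent, modulo a power of $\fm$, shows that $\fa_N^e\cap\cO_{B'_A}$ comes from $B'\times_B\Spec\cO_{B,b}$. This gives the first claim.

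The group $G$ is abelian and killed by $e$, and $\bar B'/G=B'_A$. So locally on $B'_A$ the ideal $\fa_N$ is generated by eigenvectors $h_i$, and $h_i^e\in\fa_N^e\cap\cO_{B'_A}$. The ideal $\fa_N^e$ is integral over the ideal generated by the $h_i^e$.
\end{proof}

\subsection{Removing bad divisors}

\begin{lemma}\label{Lem:large}
Let $B''\to B'$ be the principalization of $\fb_{b,N}$. If $N$ is large, no bad divisor of $Y''$ has its generic point over $b$.
\end{lemma}
\begin{proof}
By Lemma \ref{Lem:descent}, the ideal $\fa_N^e$ becomes invertible on the normal scheme $\bar B''$. Hence so does each of its factors $\fp_F$. Below, $y''$ denotes a point of the closed fiber of $\bar Y''$, with images $y'\in\bar Y'$ and $p\in\bar B''$.

\smallskip
{\sc Divisors off the closed fiber.} A prime divisor of $\bar Y'$ not contained in the closed fiber lies over a point of codimension at most 1 of $\bar B'$. Indeed, finite covers of normal schemes preserve codimension, so we may check this for $Y'_A\to B'_A$. For divisors of $X'_A$ it follows from flatness. Any other divisor is a Rees divisor. It is not bad, because the preimage of $Z$ in $\Spec A$ is the closed point.

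\smallskip
{\sc Descent of units.} Given $\phi\in L^\times$, we claim that for all large $N$ and all $y''$,
\begin{equation}\label{Eq:unit}
\text{if $\phi$ is a unit at $y'$, then $\phi$ is a unit at $p$.}
\end{equation}
The cover $\bar B'\to B'_A$ is \'etale off a normal crossings divisor. By Abhyankar's lemma $\bar B'$ has quotient singularities, so it is $\QQ$-factorial. After replacing $\phi$ by a power, its divisors of zeros and poles are Cartier. So locally $\phi=c_1/c_2$, where the ideal $\fc=(c_1,c_2)$ is globally defined and vanishes in codimension at least 2.

Let $F$ be the divisorial part of the subscheme of $\bar Y'$ defined by $\fc$. It lies in the closed fiber by the first step, and $\fc\subset\fp_F$. Let $N$ bound its coefficients. If $\phi$ is a unit at $y'$, then near $y'$ we have
\[
(c_1)=(c_2)=\fc\cO_{\bar Y'}\subset\fp_F\cO_{\bar Y'}\subset\cO_{\bar Y'}(-F)=(c_1).
\]
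Let $h$ generate $\fp_F\cO_{\bar B''}$ at $p$. The functions $c_i/h$ are regular at $p$ and become units at $y''$. So they are units at $p$, and so is their ratio $\phi$.

\smallskip
{\sc Dimension count.} Cover the closed fiber of $X_A$ by finitely many neighborhoods $U$ as in Lemma \ref{Lem:generators}, and consider a component of $U\otimes_A\bar A$. Call an element of its function field a \emph{term} if it has the form $cu^qz^\beta$, with $c\in L^\times$, $q\in Q^\gp$ and $\beta\in\ZZ^n$. Modulo $L^\times$ the terms form a quotient of $\Lambda$. The rank of $\Lambda$ is the relative dimension $\rho$ of $U$. Thus any $\rho+1$ terms $s_i$ satisfy a relation
\begin{equation}\label{Eq:relation}
\prod s_i^{\lambda_i}=\phi,\qquad \phi\in L^\times,\quad 0\ne\lambda\in\ZZ^{\rho+1}.
\end{equation}

By \eqref{Eq:term}, $J|_U$ is a root of an ideal $K$ generated by terms. On each standard chart of the blowup of $K$, finitely many terms $s_1,\dots,s_r$ are regular and define a quasi-finite map to $\mathbb A^r_A$. Namely, take the $z_i$, the monomials of generators of $Q$, and the ratios of generators of $K$ that define the chart. Choose a relation \eqref{Eq:relation} for every $\rho+1$ of these terms. Over all neighborhoods, components and charts this involves finitely many $\phi$, independent of $N$. Take $N$ so large that \eqref{Eq:unit} holds for all of them.

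The point $y''$ lies over one of these charts. Since $\bar Y''$ is finite over $Y\times_B\bar B''$, the field $\kappa(y'')$ is algebraic over the field generated by $\kappa(p)$ and the nonzero values $s_i(y'')$. Take $\rho+1$ terms $s_i$ with nonzero value. They are units at $y'$, so the corresponding $\phi$ is a unit at $y'$, hence at $p$. Then $\prod s_i(y'')^{\lambda_i}=\phi(p)\in\kappa(p)$, so these values are algebraically dependent over $\kappa(p)$. It follows that $\trdeg(\kappa(y'')/\kappa(p))\le\rho$. The dimension formula gives
\[
\dim\cO_{y''}=\dim\cO_p+\rho-\trdeg(\kappa(y'')/\kappa(p))\ \ge\ \dim\cO_p .
\]

Consequently, if a prime divisor of $Y''$ has its generic point over $b$, that point maps to a point of codimension at most 1 of $B''$. The image lies in the fiber $B''_b$, which is contained in the boundary because $\fb_{b,N}$ vanishes on it. So the divisor is not bad.
\end{proof}

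\subsection{Proof of monomialization}
We prove Proposition \ref{Prop:main}.

\smallskip
{\sc Construction.} Start with $B'=B$. For each generic point $b$ of $Z$, let $N(b)$ be the least $N$ for which the conclusion of Lemma \ref{Lem:large} holds. Replace $B'$ by the principalization of
\[
\fb=\bigcap_b\fb_{b,N(b)} .
\]
Nothing changes over $B\smallsetminus Z$. Over $\Spec\cO_{B,b}$ we have principalized $\fb_{b,N(b)}$, so no bad divisor has its generic point over $b$. The new $Z$ is thus the closure of finitely many non-generic points of the old one, and is strictly smaller.

Repeat this step. Since $B$ is noetherian we reach $Z=\emptyset$, and then $J'$ is submonomial by Proposition \ref{Prop:criterion}. All centers lie over the first $Z$, which misses the principality locus by Lemma \ref{Lem:principal}. No presentation of $J$ enters the construction.

\smallskip
{\sc Functoriality.} Let $\tilde B\to B$ be regular, and assume by induction that the current model of $\tilde B$ is $B'\times_B\tilde B$. By Section \ref{Sec:bad}, $\tilde Z$ is the preimage of $Z$. Its generic points $\tilde b$ are the generic points of the fibers $\tilde B_b$, for $b$ generic in $Z$.

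For such a pair, $\fm\tilde A$ is the maximal ideal of $\tilde A$. So $A\to\tilde A$ is an extension of the algebraically closed coefficient field of a power series ring, and in particular is regular. Hence $e$ is unchanged, and $\bar B'$ and $\bar Y'$ commute with this base change. The prime divisors in the closed fiber stay reduced and irreducible, so the divisors $F$ correspond bijectively. Schematic images commute with flat base change, so $\fa_N$ pulls back to $\tilde\fa_N$. By Lemma \ref{Lem:descent}, $\fb_{b,N}$ pulls back to $\fb_{\tilde b,N}$ over $\Spec\cO_{\tilde B,\tilde b}$. Principalization and bad divisors are compatible with regular base change, so $N(\tilde b)=N(b)$.

Thus the pullback of $\fb$ agrees with $\tilde\fb$ over every $\Spec\cO_{\tilde B,\tilde b}$. The associated points of $V(\fb)$ lie over the points $b$. By regularity, those of its pullback lie over the points $\tilde b$, as do those of $V(\tilde\fb)$. The two ideals are therefore equal, and their principalizations agree.\qed

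\subsection{A variant with flattening}\label{Sec:shortcut}
Suppose that $X\to B$ is proper, and grant functorial flattening as in \cite{ATW25}. Then the construction above can be replaced by a few lines. By \cite[Theorem 1.1]{Ryd25}, a functorial sequence of blowups with centers over the non-flat locus of $Y\to B$ makes the strict transform of $Y$ flat. The centers avoid the principality locus, over which $Y$ is toroidal and equidimensional, hence flat. Principalize these centers in turn, and then the reduced ideal of the first $Z$. Now $Y'\to B'$ is equidimensional, so no bad divisor lies over the boundary. None lies elsewhere, since the boundary contains the preimage of $Z$ and of all centers. Proposition \ref{Prop:criterion} completes the proof.

\section{Resolution with an unordered boundary}\label{Sec:resolution}
Temkin's theorem is stated for ordered boundaries, while the branches of $D$ are not ordered. For completeness we deduce Lemma \ref{Lem:resolution} by the usual induction on the strata of the old boundary. This section does not involve $X$ or $J$.

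\begin{theorem*}[{\cite[Theorem 1.1.6]{Tem18}}]
Let $S$ be a noetherian quasi-excellent $\QQ$-scheme with an ordered list $E$ of effective Cartier divisors. There is a sequence of blowups, functorial for regular morphisms, after which $S$ is regular and the complete transform of $E$ has simple normal crossings. Its centers are regular and lie over the locus where $(S,E)$ is not a simple normal crossings pair.
\end{theorem*}

To form the complete transform under one blowup, pull back each member of $E$ and subtract the exceptional divisors of those components of the center that it contains. Then append the exceptional divisor to the list.

\begin{proof}[Proof of Lemma \ref{Lem:resolution}]
We modify data $(W,D,E,\fb)$, starting from $(B,D,\emptyset,\fb)$. Here $D$ is viewed \'etale locally as an unordered list of branches. We maintain the following property:
\begin{itemize}
\item[$(*)$] The completed local ring at each geometric point has the form $C[[\pi_1,\dots,\pi_j]]$, where the $\pi_i$ define the branches of $D$ through the point, and the members of $E$ are defined by elements of $C$.
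\end{itemize}
Let $T\subset W$ be the closed set where $\fb$ vanishes, or where $W$ with the combined list $D,E$ is not a simple normal crossings pair. We let $j$ decrease to 0, assuming at stage $j$ that no point of $T$ lies on more than $j$ branches. Let $S$ be the stratum of points on exactly $j$ branches, with local equations $\pi_1=\dots=\pi_j=0$. Then $S\cap T$ is closed in $W$.

Blow up $S$ along $\fb\cO_S$, pull back $E|_S$ and append the exceptional divisor. Then apply the theorem. All centers lie over $S\cap T$, so we can blow up $W$ along the same centers. Transform $E$ by the same rules, and subtract each exceptional divisor from the branches of $D$. Pull back $\fb$, dividing it by the exceptional ideal at the first blowup only.

A center has ideal $(\fa,\pi_1,\dots,\pi_j)$ with $\fa\subset C$. Up to completion and renumbering, the charts of its blowup are the polynomial rings
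\[
C[\fa/a]\,[\pi_1/a,\dots,\pi_j/a]\quad(a\in\fa),\qquad C[\pi_1,\fa/\pi_1]\,[\pi_2/\pi_1,\dots,\pi_j/\pi_1].
\]
So $(*)$ persists, and the new stratum with $j$ branches is the blowup of $S$. At the end of the stage $\fb$ is trivial along $S$, and by $(*)$ the pair has simple normal crossings there. Thus $T$ misses $S$.

After stage 0 the set $T$ is empty, and the original $\fb$ has become a product of exceptional ideals. All centers lie over the original $V(\fb)$, and every stage is functorial.
\end{proof}

\end{document}
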